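\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Short proofs of conservation and non-conservation results for local reflection principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}_T}
\newcommand{\PRR}{\mathrm{Pr}^{\mathrm{R}}_T}
\newcommand{\Prf}{\mathrm{Prf}_T}
\newcommand{\Prov}{\mathrm{Prov}_T}
\newcommand{\Proof}{\mathrm{Proof}_T}
\newcommand{\Con}{\mathrm{Con}_T}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\maketitle

\begin{abstract}
Kogure and Kurahashi showed that Beklemishev's conservation theorem for local reflection holds for all provability predicates satisfying the derivability condition $\D{2}$, and that it can fail for Rosser provability predicates.
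We first prove their conservation theorem in a few lines, with no induction and no modal logic.
We then obtain their counterexample from a Rosser predicate whose instances at undecidable sentences are mutually independent.
The same construction gives short proofs of their three other existence theorems for Rosser predicates.
\end{abstract}

\section{Introduction}

Fix a consistent, recursively axiomatized theory $T$ extending Peano Arithmetic $\PA$.
The local reflection principle $\Rfn(\PR)$ of a provability predicate $\PR(x)$ consists of the sentences $\PR(\gn{\varphi}) \to \varphi$.
Restricting $\varphi$ to a class $\Gamma$ gives $\Rfn_\Gamma(\PR)$.
Beklemishev \cite{Bek97} (see also \cite{Bek05}) used the provability logic $\mathsf{GL}$ to show that, for the canonical predicate and $\Gamma = \Sigma_n$ or $\Pi_{n+1}$ with $n \geq 1$, this restriction loses no $\Gamma$ consequences.
Kogure and Kurahashi extended the result to other predicates.
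Their theorem, stated here for the usual classes, is our main concern.

\begin{thm*}[Kogure and Kurahashi {\cite[Theorem 3.1]{KK}}]
Let $\PR(x)$ be a $\Sigma_1$ provability predicate satisfying $\D{2}$, and let $\Gamma$ be $\Sigma_n$ or $\Pi_{n+1}$ with $n \geq 1$.
Then every $\Gamma$ theorem of $T + \Rfn(\PR)$ is a theorem of $T + \Rfn_\Gamma(\PR)$.
\end{thm*}

The hypothesis $\D{2}$ cannot be dropped.
Reflection for Rosser predicates was investigated by Goryachev \cite{Gor89} and by Kurahashi \cite{Kur16}, who asked whether conservation always holds for them \cite[Problem 7.1]{Kur16}.
The second main result of \cite{KK} is a negative answer.
We give simpler proofs of both results at full strength, and we use no lemma of \cite{KK}.

In Section \ref{sec:cons}, we prove the conservation theorem for all the classes allowed in \cite{KK}.
The proof given there starts from $k$ reflection instances and derives $2^k$ disjunctions, one for each subset of the instances, by induction on the size of the subset.
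We observe that a model of $T + \Rfn_\Gamma(\PR)$ singles out one of these disjunctions, and that a single application of reflection to it finishes the proof.

In Section \ref{sec:fail}, we prove the counterexample \cite[Theorem 4.2]{KK}.
The original construction builds a Rosser sentence for every $\Gamma$ into the definition of the proof predicate, and its verification treats five kinds of proofs separately.
Our predicate mentions neither Rosser sentences nor the arithmetical hierarchy, and its verification has one case.
It also has a stronger property: its truth values at undecidable sentences can be prescribed at will.

In Section \ref{sec:more}, we adapt this construction to the other three Rosser predicates of \cite{KK}.

\section{Preliminaries and background}

We work in the language of first-order arithmetic, with standard model $\N$.
Formulas are identified with their G\"odel numbers, and the coding is such that $\varphi < \neg\varphi$, provably in $\PA$.
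Besides the completeness and compactness theorems, our tools are the fixed point lemma and $\Sigma_1$-completeness, the latter also in its formalized version with parameters (see \cite{HP93}).

As in \cite{KK}, the classes $\Sigma_n$ and $\Pi_n$ are syntactic and closed under conjunction and disjunction.
We put $\Sigma_n^d = \Pi_n$ and $\Pi_n^d = \Sigma_n$.
In Sections \ref{sec:fail} and \ref{sec:more}, $\Gamma$ ranges over $\{\Sigma_n, \Pi_n \mid n \geq 1\}$.
For such $\Gamma$, a fixed point of a $\Gamma$ formula can be chosen in $\Gamma \setminus \Gamma^d$: take it in the form $\rho' \land \alpha$, where $\alpha$ is a logically valid sentence in $\Gamma \setminus \Gamma^d$.
The same applies to simultaneous fixed points.

\subsection{Provability predicates}

Let $\Proof(x,y)$ be the canonical formula for ``$y$ is a $T$-proof of $x$'', let $\Prov(x)$ be $\exists y\, \Proof(x,y)$, and let $\Con$ be $\neg\Prov(\gn{0=1})$.
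The words \emph{proof}, \emph{provable} and \emph{refutable}, when unqualified, refer to $\Proof$.
We write $X_m$ for the finite set of formulas having a proof smaller than $m$.

A \emph{proof predicate} is a $\Delta_1(\PA)$ formula $\Prf(x,y)$ such that $\PA$ proves that each $y$ has at most one $x$, and such that $\PR(x) :\equiv \exists y\, \Prf(x,y)$ defines the theorems of $T$ in $\N$.
We read $\Prf(x,y)$ as ``$x$ is listed at position $y$''.
The associated \emph{Rosser provability predicate} $\PRR(x)$ says that $x$ is listed at some position, and that its negation is not listed at or before that position.
We consider two conditions on a formula $\PR(x)$:
\begin{description}
\item[$\D{1}$:] If $T \vdash \varphi$, then $T \vdash \PR(\gn{\varphi})$.
\item[$\D{2}$:] $T \vdash \PR(\gn{\varphi \to \psi}) \to (\PR(\gn{\varphi}) \to \PR(\gn{\psi}))$.
\end{description}
In Section \ref{sec:cons}, a \emph{provability predicate} may be any formula satisfying $\D{1}$.
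This includes $\PR(x)$ and $\PRR(x)$ for every proof predicate.

\subsection{Local reflection principles}

For a class $\Gamma$, let
\[
\Rfn_\Gamma(\PR) = \{\PR(\gn{\varphi}) \to \varphi \mid \varphi \text{ is a sentence in } \Gamma\},
\]
and let $\Rfn(\PR)$ be the same scheme for all sentences.
A theory $U$ is \emph{$\Gamma$-conservative} over $V$ if $V$ proves every $\Gamma$ sentence that $U$ proves.

Let $\Gamma(T)$ be the class of formulas that are $T$-equivalent to a member of $\Gamma$.
Classes of formulas are understood to be closed under substituting numerals for free variables, as is implicit in \cite{KK}.
Hence so is $\Gamma(T)$, and every sentence in $\Gamma(T)$ is $T$-equivalent to a sentence in $\Gamma$.

\section{Conservation under the condition $\D{2}$}\label{sec:cons}

The theorem of the introduction is the case $\Theta = \Sigma_1$ of the following.

\begin{thm}[{\cite[Theorem 3.1]{KK}}]\label{thm:main}
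Let $\Theta$ and $\Gamma$ be classes of formulas such that $\Theta(T) \subseteq \Gamma(T)$ and $\Gamma(T)$ is closed under disjunction.
Let $\PR(x) \in \Theta(T)$ be a provability predicate satisfying $\D{2}$.
Then $T + \Rfn(\PR)$ is $\Gamma$-conservative over $T + \Rfn_\Gamma(\PR)$.
\end{thm}

\begin{proof}
Let $\gamma$ be a $\Gamma$ sentence with
\[
T \vdash \bigwedge_{i<k} \bigl(\PR(\gn{\varphi_i}) \to \varphi_i\bigr) \to \gamma,
\]
and let $M$ be any model of $T + \Rfn_\Gamma(\PR)$.
We show $M \models \gamma$.
Put $I = \{i<k \mid M \models \PR(\gn{\varphi_i})\}$.
By the assumptions on the classes, there is a $\Gamma$ sentence $\psi$ with
\[
T \vdash \psi \leftrightarrow \Bigl(\gamma \lor \bigvee_{i<k,\ i \notin I} \PR(\gn{\varphi_i})\Bigr).
\]
The $i$-th reflection instance follows from $\varphi_i$, and it also follows from $\neg\PR(\gn{\varphi_i})$.
Using the former for $i \in I$ and the latter for $i \notin I$, we get $T \vdash \bigwedge_{i \in I} \varphi_i \to \psi$.
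Since $M \models \PR(\gn{\varphi_i})$ for all $i \in I$, conditions $\D{1}$ and $\D{2}$ give $M \models \PR(\gn{\psi})$.
Hence $M \models \psi$ by $\Gamma$ reflection.
By the choice of $I$, every disjunct other than $\gamma$ is false in $M$.
So $M \models \gamma$.
\end{proof}

The model serves only to choose $I$.
For a syntactic proof, argue in $T + \Rfn_\Gamma(\PR)$ by cases on the truth values of the sentences $\PR(\gn{\varphi_i})$.

The disjunction $\psi$ comes from \cite{KK}.
The two ways of deriving a reflection instance already appear in Feferman's proof that local reflection follows from the true $\Pi_1$ sentences \cite{Fef62}.
Kolmakov \cite{Kol19} gave a model-theoretic proof of a different conservation theorem, for uniform reflection, by means of definable elements.

\section{A Rosser predicate for which conservation fails}\label{sec:fail}

This section has two parts.
We first explain how to dictate finitely many values of a Rosser predicate.
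We then let proofs in $T$ choose these values.

\subsection{Inserting formulas into the list of theorems}

Call a pair $(A,B)$ of finite sets of formulas \emph{admissible at $m$} if $A \cap B = \emptyset$ and $X_m$ contains neither a member of $B$ nor the negation of a member of $A$.
Altering the list of theorems once an inconsistency is guaranteed is a method of Guaspari and Solovay \cite{GS79}.
Listing negations in decreasing order is a device of \cite{KK}.

\begin{lem}\label{lem:insert}
Let $S$ be a $\Delta_1(\PA)$ set, and let $m \mapsto (A_m,B_m)$ be a $\PA$-provably total recursive function.
Suppose that $\PA$ proves: if $m = \min S$, then $T$ is inconsistent and $(A_m,B_m)$ is admissible at $m$.
Then there is a proof predicate for which $\PA$ proves the following.
\begin{enumerate}
\item $\forall x\,(\PR(x) \leftrightarrow \Prov(x))$.
\item If $m = \min S$, then $\PRR$ holds of every member of $A_m$ and of no member of $B_m$.
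\end{enumerate}
\end{lem}

\begin{proof}
Let $L_m$ be the sequence consisting of the members of $A_m$ in increasing order, followed by the negations of the members of $B_m$ in decreasing order.
Let $l_m$ be its length.
We insert $L_m$ into the canonical list at position $m = \min S$.
That is, $\Prf(x,y)$ is $\Proof(x,y)$ if $S$ has no element $\leq y$.
If $m = \min S \leq y$, then $\Prf(x,y)$ says that $x$ is entry number $y-m$ of $L_m$ when $y < m + l_m$, and it is $\Proof(x, y - l_m)$ otherwise.
This formula is $\Delta_1(\PA)$ and lists at most one formula at each position.

Argue in $\PA$.
Every provable formula is listed.
An insertion happens only if $T$ is inconsistent, and then the inserted formulas are provable too.
This gives (1), which also shows that $\Prf$ is a proof predicate.

For (2), let $m = \min S$.
If $\varphi \in A_m$, then $\neg\varphi \notin X_m$, and the entries of $L_m$ before $\varphi$ are smaller than $\varphi$.
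So $\varphi$ is listed before $\neg\varphi$.
If $\varphi \in B_m$, then $\varphi \notin X_m \cup A_m$, and the entries before $\neg\varphi$ in the second part of $L_m$ are larger than $\neg\varphi$.
So $\neg\varphi$ is listed before $\varphi$.
\end{proof}

\subsection{Independent instances and the counterexample}

The self-reference in the next proof is the familiar one behind the independent formulas of Mostowski \cite{Mos61}, the flexible formulas of Kripke \cite{Kri62}, and Woodin's universal algorithm (see \cite{Ham18}).

\begin{thm}\label{thm:free}
There is a Rosser provability predicate $\PRR(x)$ with the following property.
If $A$ and $B$ are disjoint sets of sentences, no member of $A$ is refutable, and no member of $B$ is provable, then the theory
\[
T + \neg\Con + \{\PRR(\gn{\varphi}) \mid \varphi \in A\} + \{\neg\PRR(\gn{\varphi}) \mid \varphi \in B\}
\]
is consistent.
\end{thm}

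\begin{proof}
The fixed point lemma gives a $\Sigma_1$ formula $\sigma(x)$ that is $\PA$-equivalent to
\begin{center}
``there is a least request, and it is a request for $x$''.
\end{center}
Here $m$ is a \emph{request for} $(A,B)$ if $m$ is a proof of $\neg\sigma(A,B)$ and $(A,B)$ is admissible at $m$.
We write $\sigma(A,B)$ for $\sigma$ applied to the numeral of the code of $(A,B)$.
A request determines its pair, and being a request is $\Delta_1(\PA)$.

\begin{cl}\label{cl:incon}
$\PA$ proves that if there is a request, then $T$ is inconsistent.
\end{cl}

Indeed, let the least request be for $(A,B)$.
Then $\sigma(A,B)$ is a true $\Sigma_1$ sentence, so it is provable.
The request itself is a proof of its negation.

\begin{cl}\label{cl:con}
If $A$ and $B$ are finite and as in the theorem, then $T + \sigma(A,B)$ is consistent.
\end{cl}

Indeed, in $\N$ the pair $(A,B)$ is admissible at every number.
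So a proof of $\neg\sigma(A,B)$ would be a request, contradicting Claim \ref{cl:incon} and the consistency of $T$.

By Claim \ref{cl:incon}, Lemma \ref{lem:insert} applies with $S$ the set of requests and $(A_m,B_m)$ the pair requested by $m$ (or $(\emptyset,\emptyset)$ for $m \notin S$).
For the resulting predicate and all finite $A$ and $B$,
\begin{equation}\label{eq:sigma}
\PA \vdash \sigma(A,B) \to \neg\Con \land \bigwedge_{\varphi \in A} \PRR(\gn{\varphi}) \land \bigwedge_{\varphi \in B} \neg\PRR(\gn{\varphi}).
\end{equation}
The theorem follows from Claim \ref{cl:con} by compactness.
\end{proof}

Now we derive the counterexample.
The witnesses are padded Rosser sentences, as in \cite{KK}.
The existence of a predicate satisfying the second clause alone is due to Kurahashi \cite{Kur16}.

\begin{thm}[{\cite[Theorem 4.2]{KK}}]\label{thm:counter}
The predicate $\PRR(x)$ of Theorem \ref{thm:free} has the following properties.
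\begin{enumerate}
\item For every $\Gamma$, the theory $T + \Rfn_\Gamma(\PRR)$ is not $\Pi_1$-conservative over $T + \Rfn_{\Gamma^d}(\PRR)$.
\item $T + \Rfn(\PRR) \nvdash \Con$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the set of unprovable sentences.
The reflection instance for $\varphi$ is a theorem of $T$ if $\varphi \notin U$, and it always follows from $\neg\PRR(\gn{\varphi})$.
So Theorem \ref{thm:free} with $A = \emptyset$ and $B = U$ gives (2).

For (1), take a sentence $\rho \in \Gamma \setminus \Gamma^d$ that is $\PA$-equivalent to
\begin{itemize}
\item ``$\neg\rho$ is listed at some position, and $\rho$ is not listed earlier'', if $\Gamma = \Sigma_n$;
\item $\neg\PRR(\gn{\rho})$, if $\Gamma = \Pi_n$.
\end{itemize}
In both cases $\PA \vdash \PRR(\gn{\rho}) \to \neg\rho$.
Hence $T + \Rfn_\Gamma(\PRR)$ proves the $\Pi_1$ sentence $\neg\PRR(\gn{\rho})$.

By Rosser's argument, $\rho$ is not refutable.
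Namely, if it were, then the quoted $\Sigma_1$ sentence would be true and so provable, and in both cases that sentence implies $\rho$.
Thus Theorem \ref{thm:free} applies to $A = \{\rho\}$ and $B = U \setminus \{\rho\}$.
It yields a consistent extension of $T$ that proves $\PRR(\gn{\rho})$ and the reflection instance for every sentence other than $\rho$.
Since $\rho \notin \Gamma^d$, we conclude that $T + \Rfn_{\Gamma^d}(\PRR) \nvdash \neg\PRR(\gn{\rho})$.
\end{proof}

\section{Three further Rosser predicates}\label{sec:more}

We begin with two observations.
First, we may add a $\Delta_1(\PA)$ clause to the definition of a request and take the fixed point $\sigma$ anew.
Claim \ref{cl:incon} keeps its proof.
So does Claim \ref{cl:con}, provided that the new clause holds in $\N$ for every $m$ and every pair $(A,B)$ as in that claim.

Second, a set $S$ as in Lemma \ref{lem:insert} is empty in $\N$.
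So for each natural number $n$, $\PA$ proves that all elements of $S$ exceed $n$.

\subsection{The level at which $\Con$ becomes provable}

\begin{thm}[{\cite[Theorem 4.1]{KK}}]\label{thm:level}
For every $\Gamma$ there is a Rosser provability predicate such that $T + \Rfn_\Gamma(\PRR)$ proves $\Con$ and $T + \Rfn_{\Gamma^d}(\PRR)$ does not.
\end{thm}

\begin{proof}
We define $\rho_0, \rho_1 \in \Gamma \setminus \Gamma^d$ as simultaneous fixed points.
Let $S$ consist of the requests of Section \ref{sec:fail} together with the proofs of $\neg\rho_0$ and of $\neg\rho_1$.
Put $c(m) = 1$ if $m$ is a proof of $\neg\rho_0$, and $c(m) = 0$ otherwise.
Let $\tau_i$ be the $\Sigma_1$ sentence ``$S \neq \emptyset$ and $c(\min S) = i$''.
We require $\rho_i$ to be $\PA$-equivalent to $\tau_{1-i}$ if $\Gamma = \Sigma_n$, and to $\neg\tau_i$ if $\Gamma = \Pi_n$.
In both cases,
\[
\PA \vdash \tau_i \to \neg\rho_i \land \rho_{1-i}.
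\]
Let $A_m = \{\rho_{c(m)}\}$, and let $B_m$ consist of the formulas $\leq m$ outside $X_m \cup A_m$.

We check the hypothesis of Lemma \ref{lem:insert} in $\PA$.
Let $m = \min S$ and $i = c(m)$.
By minimality $\neg\rho_i \notin X_m$, so $(A_m,B_m)$ is admissible at $m$.
If $m$ is a request, then $T$ is inconsistent by Claim \ref{cl:incon}.
Otherwise $m$ is a proof of $\neg\rho_{1-i}$.
Since $\tau_i$ is a true $\Sigma_1$ sentence, $\rho_{1-i}$ is provable as well, and again $T$ is inconsistent.
Let $\PRR$ be given by the lemma.

In $\PA + \neg\Con$, the set $S$ is nonempty, so $\tau_i$ holds for some $i$.
Then $\PRR(\gn{\rho_i}) \land \neg\rho_i$ holds.
Therefore $T + \Rfn_\Gamma(\PRR) \vdash \Con$.

Let $B$ be any finite set of unprovable $\Gamma^d$ sentences.
The theory $T + \sigma(\emptyset,B)$ is consistent and proves $\neg\Con$, by Claims \ref{cl:con} and \ref{cl:incon}.
In this theory $m = \min S$ is at most the least request, so $B \cap X_m = \emptyset$.
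The members of $B$ are smaller than $m$ and differ from $\rho_0$ and $\rho_1$.
Hence $B \subseteq B_m$, and $\PRR$ holds of no member of $B$.
Thus every finite part of $T + \Rfn_{\Gamma^d}(\PRR)$ is consistent with $\neg\Con$.
\end{proof}

\subsection{A Rosser predicate for which conservation holds}

Rosser predicates satisfying $\D{2}$ were first found by Bernardi and Montagna \cite{BM84} and by Arai \cite{Ara90}.
Following \cite{Ara90,Kur20,KK}, we use propositional logic, treating atomic and quantified formulas as propositional variables.
We abbreviate ``tautological consequence'' to t.c.

\begin{thm}[{\cite[Theorem 3.8]{KK}}]
There is a Rosser provability predicate with the following properties.
\begin{enumerate}
\item For $\Gamma \neq \Pi_1$, the theory $T + \Rfn(\PRR)$ is $\Gamma$-conservative over $T + \Rfn_\Gamma(\PRR)$.
\item $T + \Rfn(\PRR)$ is $\Pi_1$-conservative over $\PA + \Con$.
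\item $T + \Rfn(\PRR) \nvdash \Con$.
\item $\PA \vdash \neg(\PRR(\gn{\varphi}) \land \PRR(\gn{\neg\varphi}))$ for every formula $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Add to the definition of a request $m$ for $(A,B)$ the clause that no member of $B$ is a t.c.\ of $X_m$.
Let $S$ consist of the requests and of all $m$ such that $X_{m+1}$ is propositionally unsatisfiable.
Let $A_m$ consist of the formulas $\leq m$ that are t.c.'s of $X_m$, and $B_m$ of the other formulas $\leq m$.
Provably in $\PA$, if $m = \min S$, then $T$ is inconsistent and $X_m$ is satisfiable, whence $(A_m,B_m)$ is admissible at $m$.
Let $\PRR$ be given by Lemma \ref{lem:insert}.

Fix formulas $\varphi$ and $\psi$, and argue in $\PA$.
If $T$ is consistent, then $\PRR$ agrees with $\Prov$.
If not, then $m = \min S$ exists and exceeds $\varphi$, $\neg\varphi$, $\psi$ and $\varphi \to \psi$.
For these four formulas, $\PRR$ then means being a t.c.\ of the satisfiable set $X_m$.
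In both cases we get $\D{2}$ and (4).
Theorem \ref{thm:main} now gives (1).

Since $\min S$ is at most the least request, $\sigma(\emptyset,B)$ implies in $\PA$ that no member of $B$ is a t.c.\ of $X_{\min S}$.
So \eqref{eq:sigma} holds for $A = \emptyset$ and every finite $B$.
Together with Claim \ref{cl:con}, this gives (3) as in Theorem \ref{thm:counter}.

For (2), suppose that a $\Pi_1$ sentence $\pi$ follows in $T$ from the reflection instances for a finite set $F$.
By \eqref{eq:sigma}, for each of the finitely many $B \subseteq F$,
\[
T \vdash \neg\pi \land \bigwedge (F \setminus B) \to \neg\sigma(\emptyset,B).
\]
Argue in $\PA + \neg\pi$, and let $B$ be the set of unprovable members of $F$.
The antecedent is provable by $\Sigma_1$-completeness, so $\neg\sigma(\emptyset,B)$ has a proof $m$.
Every t.c.\ of $X_m$ is provable, so $m$ is a request.
By Claim \ref{cl:incon}, $T$ is inconsistent.
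Thus $\PA + \Con \vdash \pi$.
\end{proof}

\subsection{Failure of $\Sigma_1$-conservation}

If $T$ is $\Sigma_1$-sound, then so is $T + \Rfn(\Prov)$ by Kreisel and L\'evy \cite{KL68}, and $\Sigma_1$-conservation is automatic.
The substantial part of the characterization of $\Sigma_1$-soundness in \cite[Theorem 5.6]{KK} is the following converse.
As in that paper, we act only before a false $\Sigma_1$ theorem acquires a witness.

\begin{thm}
If $T$ is not $\Sigma_1$-sound, then there is a Rosser provability predicate such that, for every $\Gamma$, the theory $T + \Rfn_\Gamma(\PRR)$ is not $\Sigma_1$-conservative over $T + \Rfn_{\Gamma^d}(\PRR)$.
\end{thm}

\begin{proof}
Let $\exists z\, \delta(z)$ be a false theorem of $T$ with $\delta$ bounded.
Add the clause $\forall z \leq m\, \neg\delta(z)$ to the definition of a request, and define $\PRR$ as in Theorem \ref{thm:free}.
Given $\Gamma$, take $\rho$ as in Theorem \ref{thm:counter}.
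Let $R(m)$ say that $m$ is the least request and $\rho \in A_m$.
Every request lies below every witness of $\delta$, and $T$ proves that a witness exists.
So $\neg\exists m\, R(m)$ is $T$-equivalent to the $\Sigma_1$ sentence
\[
\eta :\equiv \exists z\, \bigl(\delta(z) \land \forall m < z\, \neg R(m)\bigr).
\]
Since $\exists m\, R(m)$ implies $\PRR(\gn{\rho})$, we have $T + \Rfn_\Gamma(\PRR) \vdash \eta$.
On the other hand, by \eqref{eq:sigma}, every finite part of $T + \Rfn_{\Gamma^d}(\PRR)$ follows from $T + \sigma(\{\rho\},B)$ for some finite set $B$ of unprovable $\Gamma^d$ sentences.
This theory is consistent by Claim \ref{cl:con}, and it proves $\exists m\, R(m)$.
Hence $T + \Rfn_{\Gamma^d}(\PRR) \nvdash \eta$.
\end{proof}

\end{document}
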